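\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\E}{\mathrm{Q}}
\numberwithin{equation}{section}

\title{Rational Ehrhart quasi-polynomials from half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linke proved that the number of lattice points in a rational dilate of a
rational polytope is a quasi-polynomial in the dilation factor, that its $i$-th
coefficient has the $i$-index as a period, and that the coefficients are
piecewise polynomials linked by differentiation. We give a short proof that
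applies difference operators to the inequalities defining the polytope. It does
not assume the theorems of Ehrhart and McMullen, and it needs no triangulation,
generating function or Euler characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $P\subset\R^n$ is a nonempty polytope with rational vertices. We
write $\aff$ for the affine hull and $\vol$ for Lebesgue measure, and we count
$P$ among its own faces. For real $r\geq0$ put
\[
\E(P,r)=\#(rP\cap\Z^n).
\]
For $0\le i\le\dim P$, the \emph{$i$-index} $\mathrm{d}_i(P)$ is the least
positive integer $k$ such that $k\aff(F)$ meets $\Z^n$ for every $i$-face $F$.
The classical result on integral dilation factors is the following.

\begin{theorem}[Ehrhart \cite{Ehrhart}, McMullen \cite{McMullen}]\label{thm:classical}
For $k\in\Z_{\geq0}$ one has $\E(P,k)=\sum_{i=0}^{\dim P}\G_i(P,k)k^i$, where
$\G_i(P,\cdot):\Z_{\geq0}\to\Q$ has period $\mathrm{d}_i(P)$.
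\end{theorem}

Linke \cite{Linke} extended this to rational, and then real, dilation factors.
One definition covers both her integral and her rational periods.

\begin{definition}
A rational number $q>0$ is \emph{$i$-admissible} if $q\aff(F)$ meets $\Z^n$ for
every $i$-face $F$ of $P$.
\end{definition}

\begin{theorem}[{Linke \cite[Theorem 1.2, Corollary 1.4]{Linke}}]\label{thm:main}
There are functions $\E_i(P,\cdot):\R_{\geq0}\to\R$, taking rational values at
rational arguments, such that
\[
\E(P,r)=\sum_{i=0}^{\dim P}\E_i(P,r)\,r^i\qquad\text{for all }r\geq0,
\]
and such that every $i$-admissible number is a period of $\E_i(P,\cdot)$.
\end{theorem}

Thus $\mathrm{d}_i(P)$ is a period of $\E_i(P,\cdot)$. So is Linke's rational
$i$-index, the least $i$-admissible number, whenever it exists. Any rational
$q>0$ for which $qP$ has integral vertices is a period of all the coefficients.
Coefficients with rational periods are unique, as one sees by restricting to
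$r+s\Z_{\geq0}$ for a common period $s$. Hence our functions extend those of
\cite{Linke} and those of Theorem~\ref{thm:classical}.

For the second theorem let $\dim P=n$. Call $r\geq0$ \emph{critical} if
$r\aff(F)$ meets $\Z^n$ for some facet $F$ with $0\notin\aff(F)$. The critical
numbers are rational, and a bounded interval contains only finitely many.

\begin{theorem}[{Linke \cite[Theorems 1.6, 1.7]{Linke}}]\label{thm:pieces}
Let $\dim P=n$. Between consecutive critical numbers, $\E_i(P,\cdot)$ is a
polynomial of degree $n-i$, and
\[
\E_i'(P,r)=-(i+1)\,\E_{i+1}(P,r)\qquad(0\le i<n).
\]
\end{theorem}

Linke obtains Theorem~\ref{thm:main} by applying Theorem~\ref{thm:classical} to
the polytopes $\frac1bP$, and Theorem~\ref{thm:pieces} by a double induction and
a comparison of coefficients. Beck, Elia and Rehberg \cite{BER} also start from
classical Ehrhart theory. Baldoni, Berline, K\"oppe and Vergne \cite{BBKV} treat
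real dilations directly, using Brion's theorem \cite{Brion} and generating
functions of simplicial cones. Cao and Chen \cite{CaoChen} triangulate $P$ and
count points in parallelepipeds, which yields a common period for all
coefficients. The most elementary earlier route to the individual periods that
we know combines Linke's reduction with the proof of
Theorem~\ref{thm:classical} by Sam and Woods \cite{SamWoods}. That proof is an
induction on the dimension. It uses a signed decomposition into pyramids,
verified with Euler characteristics, unimodular changes of coordinates, and a
summation lemma that tracks the period of each coefficient.

The proof below rests on one observation: an intersection of half-spaces is
unchanged by a translation parallel to all of their boundaries. We use it
twice, first to obtain a quasi-polynomial with \emph{some} period, and then to
obtain the stated periods. Since the first step need not control the period, it
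takes only linear algebra. Since the second step deals with a function already
known to be a quasi-polynomial, it takes only a growth estimate.
Theorem~\ref{thm:classical} is not used, and follows as a special case.

Several ingredients have precedents. The identity behind
Lemma~\ref{lem:expand} is a relation of Varchenko and Gelfand \cite{VG} among
Heaviside functions. The lemma itself is a weak substitute for the
Brianchon--Gram relation, and discarding terms that are invariant along a line
is familiar from proofs of Brion's theorem \cite{Lawrence}. Sam \cite{Sam}
proves Ehrhart's theorem by showing that a high difference of the counting
function vanishes, after reducing to simplices. Choosing one lattice point for
each $i$-face, and then descending through the coefficients, parallels the
commutative algebra argument of Bruns and Ichim \cite{BrunsIchim}. Finally,
formula \eqref{eq:taylor} occurs in expanded form at the end of Linke's proof;
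here it is derived directly.

Section~\ref{sec:proofs} contains the complete proofs of
Theorems~\ref{thm:main} and~\ref{thm:pieces}. Section~\ref{sec:plane} gives a
planar example, which shows that the differential equation can fail at a
critical number even if the derivative exists there. The further results of
\cite{Linke}, such as reciprocity and the bound for polygons, are not treated.

\section{Rational dilations}\label{sec:proofs}

We drop $P$ from the notation $\E(P,r)$ and $\E_i(P,r)$. Write
\[
P=\{x\in\R^n: a_j\cdot x\le b_j\text{ for }j=1,\dots,m\}
\]
with primitive $a_j\in\Z^n$ and $b_j\in\Q$, using the facet inequalities if
$\dim P=n$. On $\R^n\times\R$ consider the linear forms
$\ell_j(x,r)=rb_j-a_j\cdot x$. Let $h_j$ be the indicator function of
$\{\ell_j\geq0\}$, and put
\[
h_I=\prod_{j\in I}h_j\quad\text{for }I\subseteq\{1,\dots,m\},
\qquad h=h_1\cdots h_m.
\]
For $r\geq0$ the function $h(\cdot,r)$ is the indicator function of $rP$. This
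includes $r=0$, because $P$ is bounded and nonempty.

For functions on $\R^n\times\R$ or on $\R_{\geq0}$, let
$\Delta_ug(y)=g(y+u)-g(y)$. These operators commute. We need four elementary
facts.
\begin{enumerate}
\item[(A)] If $\ell_j(u)=0$ for all $j\in I$, then $\Delta_uh_I=0$.
\item[(B)] Let $q>0$, let $u_1,\dots,u_M\in\Z^n\times\{q\}$, and put
$D=\Delta_{u_1}\cdots\Delta_{u_M}$. Then $Dg(y)$ is the alternating sum of the
values of $g$ at the $2^M$ \emph{shifts} $y+\sum_{k\in S}u_k$ of $y$, where
$S\subseteq\{1,\dots,M\}$. As $\Z^n$ is invariant under integral translations,
\[
\sum_{x\in\Z^n}Dh(x,r)=\Delta_q^M\E(r)\qquad(r\geq0).
\]
\item[(C)] If $\Delta_q^Mg=0$ on $\R_{\geq0}$, then for each $r\geq0$ the value
$g(r+kq)$ is a polynomial in $k\in\Z_{\geq0}$, by Newton's formula.
\item[(D)] For a polytope $G$, the number of lattice points within a fixed
distance of $rG$ is $O(r^{\dim G})$ as $r\to\infty$, because $rG$ can be covered
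by $O(r^{\dim G})$ unit balls.
\end{enumerate}

Call $I$ \emph{solvable} if the equations $a_j\cdot w=b_j$, $j\in I$, have a
common solution $w\in\Q^n$. The solution need not lie in $P$.

\begin{lemma}\label{lem:expand}
On the half-space $r\geq0$, the function $h$ is a linear combination of
functions $h_I$ with $I$ solvable.
\end{lemma}

\begin{proof}
By induction on the size of the index set, it suffices to express $h_I$, for
unsolvable $I$, through the $h_J$ with $J\subsetneq I$. As $I$ is unsolvable,
some linear combination of its equations reads $0=1$. That is,
\[
\sum_{j\in I}\lambda_j\ell_j(x,r)=r\qquad\text{for all }(x,r).
\]
Evaluating at $(x,1)$ with $x\in P$ shows that $B=\{j\in I:\lambda_j>0\}$ is
nonempty. At a point where $\ell_j<0$ for all $j\in B$ and $\ell_j\geq0$ for all
$j\in I\setminus B$, the sum is negative. Therefore
\[
h_{I\setminus B}\prod_{j\in B}(1-h_j)=0\qquad\text{for }r\geq0.
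\]
On expanding the product, one term is $\pm h_I$ and all the others are
$\pm h_J$ with $J\subsetneq I$.
\end{proof}

\begin{lemma}\label{lem:growth}
If $q$ is $i$-admissible and $M$ is at least the number of $i$-faces of $P$,
then $\Delta_q^M\E(r)=O(r^{i-1})$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Choose $u_1,\dots,u_M\in\Z^n\times\{q\}$ so that, for every $i$-face $F$, some
$u_k$ lies in $q\aff(F)\times\{q\}$. Let $D$ be as in (B). We claim that if $r$
is large and $Dh(x,r)\neq0$, then $x$ is within a bounded distance of $rG$ for
some face $G$ with $0\le\dim G<i$. Since $|Dh|\le2^M$, the lemma then follows
from (B) and (D).

Among the shifts of a point, each $\ell_j$ varies by at most
$c=\max_j\sum_k|\ell_j(u_k)|$. Fix $K>0$ such that $K\ell_j(v,1)\geq c$ whenever
$v$ is a vertex of $P$ and $\ell_j(v,1)\neq0$.

Suppose that $Dh(x,r)\neq0$. Then $h(y)=1$ for some shift $y$ of $(x,r)$, so
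\[
y=\sum_v\mu_v\,(v,1),\qquad\mu_v\geq0,
\]
with $v$ running over the vertices of $P$. Call $v$ \emph{heavy} if
$\mu_v\geq K$. As $\sum_v\mu_v\geq r$, heavy vertices exist once $r$ is large.
Let $I$ consist of those $j$ with $\ell_j(v,1)=0$ for all heavy $v$. Let $G$ be
the face of $P$ on which the inequalities indexed by $I$ are tight; it contains
the heavy vertices. Dropping the other vertices from the sum changes $y$ by a
bounded amount, so $x$ is within a bounded distance of $rG$.

It remains to see that $\dim G<i$. For $j\notin I$, one heavy vertex already
gives $\ell_j(y)\geq c$, so $h_j=1$ at all shifts of $(x,r)$. Hence
$Dh_I(x,r)=Dh(x,r)\neq0$. If $G$ contained an $i$-face $F$, then all $\ell_j$
with $j\in I$ would vanish at the vector $u_k$ chosen for $F$, and (A) would
give $Dh_I=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{1. Some period.} For each solvable $I$ fix a solution $w_I\in\Q^n$, and
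let $s$ be a positive integer with $sw_I\in\Z^n$ for all these $I$. Let $D$ be
the product of the operators $\Delta_{(sw_I,s)}$, say $N$ in number. By (A), $D$
annihilates $h_I$ for every solvable $I$. Shifts do not leave the half-space
$r\geq0$, so $Dh=0$ there by Lemma~\ref{lem:expand}. Now (B) gives
$\Delta_s^N\E=0$. By (C), for each $r\geq0$ there is a unique polynomial $p_r$
with
\begin{equation}\label{eq:pr}
p_r(r+ks)=\E(r+ks)\qquad\text{for all }k\in\Z_{\geq0}.
\end{equation}
Its degree is at most $\dim P$ by (D), and for rational $r$ its coefficients are
rational by interpolation. Also $p_{r+s}=p_r$, since the two agree at infinitely
many points. Define $\E_i(r)$ to be the coefficient of $X^i$ in $p_r(X)$. Then
$\E_i$ has period $s$, and $\E(r)=p_r(r)=\sum_i\E_i(r)r^i$.

\emph{2. The stated periods.} Let $q$ be $i$-admissible, and take $M>\dim P$ as
in Lemma~\ref{lem:growth}. We show by downward induction on
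$k=\dim P,\dots,i$ that $\E_k$ has period $q$. By the induction hypothesis,
$\Delta_q^M$ annihilates the terms $\E_l(r)r^l$ with $l>k$. Fix $r_0\geq0$ and
let $r\to\infty$ through $r_0+s\Z_{\geq0}$. Since every $\E_l$ has period $s$,
\begin{align*}
\Delta_q^M\E(r)
&=\sum_{l\le k}\sum_{\nu=0}^M(-1)^{M-\nu}\binom{M}{\nu}
  \E_l(r_0+\nu q)\,(r+\nu q)^l\\
&=(\Delta_q^M\E_k)(r_0)\,r^k+O(r^{k-1}).
\end{align*}
As $k\geq i$, Lemma~\ref{lem:growth} forces $(\Delta_q^M\E_k)(r_0)=0$. This holds
for every $r_0$, so $\E_k(r_0+\nu q)$ is a polynomial in $\nu\in\Z_{\geq0}$ by
(C). It is also periodic in $\nu$, because $q/s$ is rational. Hence it is
constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pieces}]
Keep $s$ and $p_r$ from the previous proof. Each singleton $\{j\}$ is solvable,
so $sb_j=a_j\cdot sw_{\{j\}}$ is an integer. Since the $a_j$ are primitive, $r$
is critical exactly when $rb_j\in\Z$ for some $b_j\neq0$.

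Let $r$ range over the open interval between two consecutive critical numbers.
For fixed $k\in\Z_{\geq0}$, the integers
$\lfloor(r+ks)b_j\rfloor=\lfloor rb_j\rfloor+ksb_j$ stay constant. They
determine the lattice points of $(r+ks)P$, so $\E(r+ks)$ stays constant too. By
\eqref{eq:pr}, the polynomial $f(X)=p_r(X+r)$ is therefore independent of $r$.
Taylor's formula, applied to $p_r(X)=f(X-r)$, gives
\begin{equation}\label{eq:taylor}
\E_i(r)=\frac{f^{(i)}(-r)}{i!}.
\end{equation}
Differentiating yields $\E_i'=-(i+1)\E_{i+1}$. Finally, $\E(t)/t^n$ is a Riemann
sum that tends to $\vol(P)>0$ as $t\to\infty$. So $f$ has degree $n$, and $\E_i$
has degree $n-i$.
\end{proof}

\section{Dimension 2}\label{sec:plane}

Take the rectangle $P=[1,2]\times[\frac12,\frac32]$, with
\[
\ell_1=x_1-r,\quad \ell_2=2r-x_1,\quad
\ell_3=x_2-\tfrac r2,\quad \ell_4=\tfrac{3r}2-x_2.
\]
Here $\ell_1+\ell_2=\ell_3+\ell_4=r$, and Lemma~\ref{lem:expand} produces
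$h=(h_1+h_2-1)(h_3+h_4-1)$ for $r\geq0$. We may take $s=2$. Counting in each
coordinate gives
\[
\E(r)=\bigl(\lfloor2r\rfloor-\lceil r\rceil+1\bigr)
      \bigl(\lfloor\tfrac{3r}2\rfloor-\lceil\tfrac r2\rceil+1\bigr).
\]
At $r=1+\varepsilon+2k$ with $k\in\Z_{\geq0}$, this equals $(2k+1)^2$ if
$0<|\varepsilon|<\frac13$, and $(2k+2)(2k+1)$ if $\varepsilon=0$. Hence
\[
p_{1+\varepsilon}(X)=(X-\varepsilon)^2\quad(0<|\varepsilon|<\tfrac13),
\qquad p_1(X)=X^2+X.
\]
In particular $\E_0(1+\varepsilon)=\varepsilon^2$ for all
$|\varepsilon|<\frac13$, including $\varepsilon=0$. So $\E_0'(1)=0$, whereas
$\E_1(1)=1$.

\begin{remark}
In \cite[Theorem 1.7]{Linke} the differential equation is asserted wherever the
derivative exists. The proof there works between critical numbers, as does
ours, and the example shows that the statement has to be read in this way. The
situation at a critical number $r$ is settled by Theorem~\ref{thm:pieces}. If
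$\E_i'(r)$ exists, then $\E_i$ agrees with a polynomial on some interval
$[r,r+\delta)$, so
\[
\E_i'(r)=-(i+1)\lim_{t\downarrow r}\E_{i+1}(t).
\]
Thus the equation holds at such an $r$ if and only if $\E_{i+1}$ is continuous
from the right there.
\end{remark}

\end{document}
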